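\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=3cm, bottom=3cm, left=2.3cm, right=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\CS}{\mathscr{S}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof that energy solutions of KPZ are unique}
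\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gubinelli and Perkowski proved that the stationary energy solution of the stochastic Burgers
equation on the real line is pathwise unique, and that it is the Cole--Hopf transform of the
stochastic heat equation. We give a short proof of this theorem and of its versions for the KPZ
equation and for the circle. The singular part of the drift is written as the sum of a forward and
a backward It\^o integral with an explicit integrand. A product rule for such sums then gives an
exact formula for the error in the mollified Cole--Hopf transform. This formula contains the
constant $1/12$, and what remains is small by the triangle inequality. The proof uses no
Kipnis--Varadhan inequality, chaos expansion, Malliavin calculus or Young integration.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of uniqueness for the stationary stochastic Burgers equation
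on $\R$,
\begin{equation}\label{eq:SBE}
  \dd u_t = \nu \Delta u_t \,\dd t + \lambda \partial_x u_t^2 \,\dd t + \sqrt{D}\, \partial_x \dd W_t ,
\end{equation}
with $\nu, D>0$, $\lambda\in\R$ and a space-time white noise $W$. For $\nu=1$ and $D=2$ this is
the equation for the slope $u=\partial_x h$ of a solution to the Kardar--Parisi--Zhang (KPZ)
equation~\cite{KPZ}
\begin{equation}\label{eq:KPZ}
  \dd h_t = \Delta h_t \,\dd t + \lambda \big((\partial_x h_t)^2-\infty\big) \dd t + \sqrt2\, \dd W_t .
\end{equation}
Uniqueness comes from the Cole--Hopf formula $h_t=\lambda^{-1}\log Z_t+\lambda^3t/12$, where $Z$
solves the stochastic heat equation
\begin{equation}\label{eq:SHE}
  \dd Z_t = \Delta Z_t \,\dd t + \sqrt2\, \lambda Z_t \,\dd W_t .
\end{equation}
Since $u_t$ is a white noise, its square is not a random variable, and the formula cannot be
obtained by a direct application of the chain rule.

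Bertini and Giacomin~\cite{BG} showed that $\log Z$ describes the fluctuations of the weakly
asymmetric exclusion process. Gon\c calves and Jara~\cite{GJ14} gave a meaning to~\eqref{eq:SBE}
itself, by constructing the time integral of the nonlinearity, and called the resulting processes
energy solutions. Gubinelli and Jara~\cite{GJ13} added a condition on the time-reversed process.
For this refined notion, Gubinelli and Perkowski~\cite{GP18} proved pathwise uniqueness and the
Cole--Hopf formula. Their theorem identifies the scaling limit of many microscopic models, and it
complements the pathwise theory initiated by Hairer~\cite{Hairer}.

The proof in~\cite{GP18} adapts a strategy of Funaki and Quastel~\cite{FQ}. One exponentiates a
mollified primitive of $u$ and shows that the result solves~\eqref{eq:SHE} up to an error. To
control this error, \cite{GP18} develops the chaos calculus of the Ornstein--Uhlenbeck generator,
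a Kipnis--Varadhan inequality in $p$-variation, and H\"older bounds for the drift which make
certain Young integrals converge. A negative Sobolev norm of the error is then estimated through
Gaussian integration by parts and a series of kernel bounds. The survey~\cite{GPsurvey} describes
the same route, and~\cite{GPS} extends it to Dirichlet boundary conditions. A second method, due
to Gubinelli and Perkowski~\cite{GP20} and developed further by Gr\"afner, Perkowski and
Popat~\cite{GPP}, constructs the generator or the semigroup by means of operator estimates in
Sobolev spaces over the white noise. It applies to many equations that cannot be linearized, but
its conclusion is uniqueness in law rather than pathwise uniqueness or the Cole--Hopf formula.

We keep the mollified Cole--Hopf transform and compute its error exactly. For a vector field $V$
on the state space, let $J(V)$ be the sum of the It\^o integrals of $V(u_s)$ against the forward
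and the backward noise, divided by $\sqrt2$. If $\rho$ is a smooth probability density, then the
renormalized time integral of $u^2(\rho)-u(\rho)^2$ equals $J(V_\rho)$ for an explicit linear
field $V_\rho$. The error is the integral of $e^{\lambda h(\rho)}$ against $J(V_\rho)$. Moving the
exponential inside $J$ produces a covariation, which is again of the form $J$. Moving it inside a
second time produces the number
\[
  \frac12\int_0^1\theta(1-\theta)\,\dd\theta=\frac1{12},
\]
whatever the choice of $\rho$. We are left with two It\^o integrals. When $\rho$ has width $\eps$,
their integrand is of order $\eps^{1/2}$ after averaging in space. These integrals only have to
converge in probability, so the spatial average of $h$ can stay in the exponent and no Young
integral is needed to remove it.

Several ingredients are borrowed. Sums of forward and backward martingales go back to Lyons and
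Zheng~\cite{LZ}, and they were applied to the Burgers equation in~\cite{GJ13}, with gradients as
integrands. For symmetric diffusions, Stoica~\cite{Stoica} used general vector fields to represent
time integrals of divergences. The link between forward integrals, backward integrals and
covariations is taken from~\cite{FPS,RV}. Our product rule is a dynamic counterpart of the
Gaussian integration by parts used in~\cite{GP18,GPP}. Writing the difference between a square and
its local average as a product with a gradient is familiar from the second order Boltzmann--Gibbs
principle, in particular from~\cite{GJS}. The primitive $\Theta_x$ below comes from~\cite{FQ,GP18}.
What we add is the representation in Proposition~\ref{prop:rep} and the exact identity in
Proposition~\ref{prop:exact}. No result on energy solutions is assumed. Apart from standard
stochastic calculus, we use the facts (R1)--(R3) below and the classical theory
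of~\eqref{eq:SHE}.

Section~\ref{sec:solutions} contains the definitions and the theorems. In
Section~\ref{sec:additive} we prove the product rule and the representation of the nonlinearity,
and in Section~\ref{sec:proof} we deduce the theorems on $\R$. Appendix~\ref{app:periodic} treats
the circle.

\paragraph{Notation} We write $\CS$ and $\CS'$ for the Schwartz functions and the tempered
distributions on $\R$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $L^2(\R)$. A \emph{density} is a function $\rho\in C_c^\infty(\R)$ with $\rho\ge0$ and
$\int\rho=1$. The law of the standard white noise on $\CS'$ is $\mu$, and $v$ denotes a generic
point of $\CS'$. For $f\in L^2(\R)$ the Wiener integral $v(f)$ is defined $\mu$-almost everywhere.
All filtrations are augmented in the usual way.

For continuous processes on $[0,T]$, extended by constants to $\R$, we set $X_{s,t}=X_t-X_s$ and
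\[
  \int_0^tY\,\dd^-X=\lim_{\delta\to0}\frac1\delta\int_0^tY_sX_{s,s+\delta}\,\dd s,\qquad
  [X,Y]_t=\lim_{\delta\to0}\frac1\delta\int_0^tX_{s,s+\delta}Y_{s,s+\delta}\,\dd s,
\]
whenever the limits exist in probability, uniformly in $t$. We abbreviate $[X]=[X,X]$. The
following facts can be found in Russo and Vallois~\cite[Sections~2--4]{RV}.
\begin{itemize}
\item[(R1)] If $X$ is a continuous semimartingale and $Y$ is continuous and adapted, then
  $\int Y\dd^-X$ is the It\^o integral. For continuous semimartingales, $[\cdot,\cdot]$ is the
  usual bracket. If $X$ is absolutely continuous, then $[X]=0$ and
  $\int Y\dd^-X=\int Y\dot X\,\dd s$.
\item[(R2)] If $[X]$ exists and $[C]=0$, then $[X,C]=0$.
\item[(R3)] If $[X]$, $[M]$ and $[X,M]$ exist and $g\in C^1$, then $[g(X)]$ exists and
  $[g(X),M]=\int g'(X)\,\dd[X,M]$. If $[X]$ exists and $g\in C^2$, then
  $g(X_t)=g(X_0)+\int_0^tg'(X)\,\dd^-X+\frac12\int_0^tg''(X)\,\dd[X]$.
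\end{itemize}

\section{Controlled processes and energy solutions}\label{sec:solutions}

\subsection{Burgers equation}

We work in the framework of~\cite{GJ13,GP18}. A \emph{space-time white noise} in a filtration
$(\CF_t)$ is an adapted process $W$ with paths in $C(\R_+,\CS')$ such that $W(\varphi)$ is an
$(\CF_t)$-Brownian motion of variance $t\|\varphi\|^2$ for every $\varphi\in\CS$. It is therefore
a cylindrical Wiener process on $L^2(\R)$, and it is independent of $\CF_0$. Let $W$ be such a
noise, and let $\eta$ be $\CF_0$-measurable with law $\mu$.

\begin{definition}[Controlled process]\label{def:controlled}
A pair $(u,\CA)$ of adapted processes with paths in $C(\R_+,\CS')$ belongs to
$\CQ_{\nu,D}(W,\eta)$ if the following conditions hold.
\begin{itemize}
\item[i)] We have $u_0=\sqrt{D/(2\nu)}\,\eta$, and every $u_t$ has the same law as $u_0$.
\item[ii)] For every $\varphi\in\CS$ we have $\CA_0(\varphi)=0$, $[\CA(\varphi)]=0$ and
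  \begin{equation}\label{eq:forward}
    u_t(\varphi)=u_0(\varphi)+\nu\int_0^tu_s(\varphi'')\,\dd s+\CA_t(\varphi)-\sqrt D\,W_t(\varphi').
  \end{equation}
\item[iii)] For every $T>0$, equation~\eqref{eq:forward} also holds on $[0,T]$ with $(u,\CA,W)$
  replaced by $(\hat u,\hat\CA,\hat W)$. Here $\hat u_t=u_{T-t}$, $\hat\CA_t=\CA_{T-t}-\CA_T$, and
  $\hat W$ is a space-time white noise in the filtration $(\hat\CF_t)$ generated by
  $(\hat u,\hat\CA)$.
\end{itemize}
\end{definition}

For such processes the renormalized square of $u$ can be integrated in time.

\begin{proposition}\label{prop:drift}
Let $(u,\CA)\in\CQ_{\nu,D}(W,\eta)$, let $\kappa\in L^1(\R)\cap L^2(\R)$ have integral $1$, and
set $\kappa^N=N\kappa(N\cdot)$. For every $\varphi\in C_c^\infty(\R)$ the limit
\[
  B_t(\varphi):=\lim_{N\to\infty}\int_0^t\Big[(u_s*\kappa^N)^2-\frac{D}{2\nu}\|\kappa^N\|^2\Big](\varphi)\,\dd s
\]
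exists in $L^2(\P;C[0,T])$ for all $T>0$, and it is the same for all $\kappa$.
\end{proposition}

We prove this in Section~\ref{sec:nonlinearity}. The subtracted constant has no effect when
$\varphi$ is a derivative.

\begin{definition}
We call $u$ a \emph{strong stationary solution} to~\eqref{eq:SBE}, for the given $(W,\eta)$, if
there is $\CA$ such that $(u,\CA)\in\CQ_{\nu,D}(W,\eta)$ and $\CA(\varphi)=\lambda B(-\varphi')$
for all $\varphi\in C_c^\infty(\R)$. An \emph{energy solution} is a strong stationary solution on
some filtered probability space and for some $(W,\eta)$.
\end{definition}

In~\cite{GP18} the drift is prescribed for all $\varphi\in\CS$, so every solution in the sense of
that paper is a solution in ours.

We recall what is needed about the stochastic heat equation; see~\cite[Section~3]{BG}
and~\cite{Walsh,Mueller,Shiga}. Let $Z_0$ be an $\CF_0$-measurable, continuous and strictly
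positive function with $\E[Z_0(x)^p]\le C_pe^{C_p|x|}$ for all $p\ge1$. Then~\eqref{eq:SHE} has a
unique mild solution in the class of adapted fields that satisfy, for all $T>0$,
\begin{equation}\label{eq:class}
  \sup_{t\le T}\E[Z_t(x)^2]\le C_Te^{C_T|x|}.
\end{equation}
This solution is almost surely continuous and strictly positive on $\R_+\times\R$. As the limit of
the Picard iteration, it is a measurable function of $(Z_0,W)$. The same statements hold for other
constant coefficients and on the circle.

Fix any density $\sigma$ and let
\[
  \Theta_x(z)=\1_{z\le x}-\int_z^\infty\sigma(y)\,\dd y .
\]
Under $\mu$, the process $x\mapsto v(\Theta_x)$ is a two-sided Brownian motion minus its average
against $\sigma$. We always use its continuous version, which is a primitive of $v$. The main
result is Theorem~2.4 of~\cite{GP18}.

\begin{theorem}\label{thm:burgers}
For given $(W,\eta)$, any two strong stationary solutions to~\eqref{eq:SBE} are
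indistinguishable. If $\lambda\ne0$, then every such solution satisfies
$u=(\nu/\lambda)\partial_x\log Z^{(\sigma)}$ in the sense of distributions, where
\[
  \dd Z^{(\sigma)}_t=\nu\Delta Z^{(\sigma)}_t\dd t+\frac{\lambda\sqrt D}{\nu}Z^{(\sigma)}_t\dd W_t,
  \qquad Z^{(\sigma)}_0(x)=\exp\Big(\frac\lambda\nu\sqrt{\frac D{2\nu}}\,\eta(\Theta_x)\Big).
\]
All energy solutions to~\eqref{eq:SBE} have the same law.
\end{theorem}

The proof is in Section~\ref{sec:map}. Like the original, the theorem is a statement about
uniqueness; for existence see~\cite{GJ14,GJ13}.

\begin{remark}[Standard parameters]
Replace $u_t$, $\CA_t$, $W_t$ and $\lambda$ by $\sqrt{2\nu/D}\,u_{t/\nu}$,
$\sqrt{2\nu/D}\,\CA_{t/\nu}$, $\sqrt\nu\,W_{t/\nu}$ and $\lambda\sqrt{D/(2\nu^3)}$. This reduces
Proposition~\ref{prop:drift} and Theorem~\ref{thm:burgers} to the case $\nu=1$, $D=2$, in which
$u_t$ has law $\mu$. We use these values in the rest of the paper and drop them from the notation.
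\end{remark}

\subsection{KPZ equation}

Let $\chi$ be an $\CF_0$-measurable element of $\CS'$ such that $\eta=\partial_x\chi$ has law
$\mu$. An adapted process $h$ with paths in $C(\R_+,\CS')$ is a \emph{strong almost-stationary
solution} to~\eqref{eq:KPZ} if $u=\partial_xh$ is a strong stationary solution to~\eqref{eq:SBE}
and
\begin{equation}\label{eq:KPZweak}
  h_t(\varphi)=\chi(\varphi)+\int_0^th_s(\varphi'')\,\dd s+\lambda B_t(\varphi)+\sqrt2\,W_t(\varphi),
  \qquad\varphi\in C_c^\infty(\R).
\end{equation}
For an \emph{energy solution} only the law of $\chi$ is prescribed. No moments of $\chi(\sigma)$
are assumed. By linearity, the solution to~\eqref{eq:SHE} with $Z_0=e^{\lambda\chi}$ is
$Z=e^{\lambda\chi(\sigma)}Z^{(\sigma)}$. It is the only one that satisfies~\eqref{eq:class} after
restriction to each of the events $\{|\chi(\sigma)|\le m\}$.

\begin{theorem}\label{thm:kpz}
For given $(W,\chi)$, any two strong almost-stationary solutions to~\eqref{eq:KPZ} are
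indistinguishable. If $\lambda\ne0$, then every such solution satisfies
\[
  h_t=\lambda^{-1}\log Z_t+\frac{\lambda^3}{12}\,t,\qquad t\ge0,
\]
where $Z$ solves~\eqref{eq:SHE} with $Z_0=e^{\lambda\chi}$. The law of an energy solution is
determined by the law of $\chi$.
\end{theorem}

\subsection{The periodic case}

On $\T=\R/\Z$ we use test functions in $C^\infty(\T)$ and cylindrical Wiener processes on
$L^2(\T)$, and $\mu$ is the law of the white noise with its constant Fourier mode removed. The
mollifiers $\kappa^N$ are periodized and are taken to lie in $L^2(\T)$. With these changes the
definitions are as above. Let $I\eta$ be the primitive of $\eta$ with mean zero.

\begin{theorem}\label{thm:periodic}
On $\T$, strong stationary solutions to~\eqref{eq:SBE} are unique up to indistinguishability and
energy solutions are unique in law. If $\lambda\ne0$, then $u=\lambda^{-1}\partial_x\log Z$, where
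$Z$ solves~\eqref{eq:SHE} on $\T$ with $Z_0=e^{\lambda I\eta}$.
\end{theorem}

The few changes needed for this case are given in Appendix~\ref{app:periodic}.

\section{Additive functionals as forward-backward integrals}\label{sec:additive}

In this section $T>0$ and $(u,\CA)\in\CQ(W,\eta)$ are fixed, and all times lie in $[0,T]$.

\subsection{The product rule}\label{sec:product}

Our integrands are vector fields in $\CV=L^2(\mu;L^2(\R))=L^2(\R;L^2(\mu))$. Functions in
$L^2(\R)$ are regarded as constant vector fields. For $V\in\CV$, the processes $V(u_s)$ and
$V(\hat u_s)$ are predictable for $(\CF_s)$ and $(\hat\CF_s)$ respectively, and both have second
moment $\|V\|_\CV^2$. So we may define
\[
  M^V_t=\frac1{\sqrt2}\int_0^t\langle V(u_s),\dd W_s\rangle,\qquad
  \hat M^V_t=\frac1{\sqrt2}\int_0^t\langle V(\hat u_s),\dd\hat W_s\rangle,\qquad
  J_t(V)=M^V_t+\hat M^V_T-\hat M^V_{T-t}.
\]
It\^o's isometry and Doob's inequality give
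\begin{equation}\label{eq:isometry}
  \E\big[|J_t(V)-J_s(V)|^2\big]\le2|t-s|\,\|V\|_\CV^2,\qquad
  \E\Big[\sup_{t\le T}|J_t(V)|^2\Big]\lesssim T\|V\|_\CV^2 .
\end{equation}
The backward equation enters the proof only through the next identity.

\begin{lemma}\label{lem:linear}
For $\psi\in H^1(\R)$ we have $J_t(\psi)=\int_0^tu_s(\psi')\,\dd s$.
\end{lemma}

\begin{proof}
Let $\varphi\in\CS$. The backward equation between the times $T-t$ and $T$ reads
\[
  u_0(\varphi)-u_t(\varphi)=\int_0^tu_s(\varphi'')\,\dd s-\CA_t(\varphi)
  -\sqrt2\,\big(\hat W_T(\varphi')-\hat W_{T-t}(\varphi')\big).
\]
Adding~\eqref{eq:forward} gives the claim for $\psi=\varphi'$. Such functions are dense in
$H^1(\R)$, because they include all Schwartz functions whose Fourier transform vanishes near $0$.
Both sides of the claim are continuous from $H^1(\R)$ to $L^2(\P)$.
\end{proof}

Next we allow a scalar weight in the two integrals. We call a continuous $(\CF_t)$-adapted process
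$Y$ \emph{two-sided} if we are given a factorization $Y_{T-t}=\xi\hat Y_t$, where $\xi$ is a
random variable and $\hat Y$ is continuous and $(\hat\CF_t)$-adapted. In that case we set
\[
  J_t(Y,V)=\int_0^tY_s\,\dd M^V_s+\xi\int_{T-t}^T\hat Y_s\,\dd\hat M^V_s .
\]
No integrability is required of $Y$ or $\xi$. The brackets of the two It\^o integrals are at most
$(\sup Y^2+\sup\hat Y^2)\int_0^T\|V(u_s)\|^2\dd s$, and therefore
\begin{equation}\label{eq:continuity}
  V^n\to V\text{ in }\CV\quad\Longrightarrow\quad
  \int_0^tY\,\dd M^{V^n}\to\int_0^tY\,\dd M^V\ \text{ and }\ J_t(Y,V^n)\to J_t(Y,V)
  \ \text{ in probability}.
\end{equation}
If $F(v)=g(v(\varphi))$ with $g$ continuous and $\varphi\in\CS$, then $YF(u)$ is two-sided with
the same $\xi$. If moreover $FV\in\CV$, then associativity of the It\^o integral gives
\begin{equation}\label{eq:assoc}
  J(YF(u),V)=J(Y,FV).
\end{equation}

\begin{lemma}[Product rule]\label{lem:product}
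Let $X=\sqrt2\,W(f)+C$, where $f\in L^2(\R)$ and $C$ is continuous with $[C]=0$. Let $g\in C^1$ be
such that $Y=g(X)$ is two-sided, and let $V\in\CV$ satisfy $[J(V)]=0$. Then
\[
  \int_0^tY\,\dd^-J(V)=J_t(Y,V)+\int_0^tg'(X_s)\,\langle f,V(u_s)\rangle\,\dd s .
\]
\end{lemma}

\begin{proof}
Write $J=J(V)=M+N$ with $M=M^V$ and $N_t=\hat M^V_T-\hat M^V_{T-t}$. Then
\[
  Y_sJ_{s,s+\delta}=Y_sM_{s,s+\delta}+Y_{s+\delta}N_{s,s+\delta}
  +Y_{s,s+\delta}M_{s,s+\delta}-Y_{s,s+\delta}J_{s,s+\delta}.
\]
We apply $\delta^{-1}\int_0^t\dd s$ and let $\delta\to0$. The first term on the right converges to
$\int_0^tY\dd M$ by (R1). With $r=T-s-\delta$, the second term becomes
\[
  \frac\xi\delta\int_{T-t-\delta}^{T-\delta}\hat Y_r\,\hat M^V_{r,r+\delta}\,\dd r .
\]
Shifting the range of integration to $[T-t,T]$ changes this by at most
$2\sup|Y|\,\sup_r|\hat M^V_{r,r+\delta}|$, which tends to $0$. So (R1), applied in the backward
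filtration, gives the limit $\xi\int_{T-t}^T\hat Y\dd\hat M^V$. By (R1) and (R2) we have
$[X,M]_t=\int_0^t\langle f,V(u_s)\rangle\dd s$. Hence, by (R3), the third term converges to the
last integral in the statement. The fourth term converges to $-[Y,J]$, which is $0$ by (R2).
\end{proof}

\begin{corollary}\label{cor:quadratic}
For $f\in L^2(\R)$ and $\psi\in H^1(\R)$, the vector field $V(v)=v(f)\psi$ satisfies
\[
  \int_0^t\big[u_s(f)u_s(\psi')-\langle f,\psi'\rangle\big]\dd s=J_t(V).
\]
\end{corollary}

\begin{proof}
Both sides are continuous in $f\in L^2(\R)$ with values in $L^2(\P)$, so we may take $f\in\CS$.
Then $Y=u(f)$ is two-sided with $\xi=1$, and $Y=\sqrt2\,W(-f')+C$ with $[C]=0$
by~\eqref{eq:forward}. Lemmas~\ref{lem:linear} and~\ref{lem:product} and~\eqref{eq:assoc} give
\[
  \int_0^tu_s(f)u_s(\psi')\,\dd s=\int_0^tY\,\dd^-J(\psi)=J_t(V)-t\langle f',\psi\rangle
  =J_t(V)+t\langle f,\psi'\rangle.\qedhere
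\]
\end{proof}

\subsection{The Burgers and KPZ nonlinearity}\label{sec:nonlinearity}

To a density $\rho$ we associate
\begin{equation}\label{eq:Vrho}
  \Phi(z)=\int_{-\infty}^z\rho(y)\,\dd y,\qquad
  k(y,z)=\rho(y)\big(\1_{y\le z}-\Phi(z)\big),\qquad
  V_\rho(v)(z)=v\big(k(\cdot,z)\big).
\end{equation}
We have $|k(y,z)|\le\rho(y)$, and $k(\cdot,z)=0$ when $z$ lies outside the convex hull of the
support of $\rho$. In particular $V_\rho\in\CV$.

\begin{proposition}\label{prop:rep}
For every density $\rho$, the limit $B(\rho)$ in Proposition~\ref{prop:drift} exists and equals
\[
  B_t(\rho)=\int_0^t\big[u_s(\rho)^2-\|\rho\|^2\big]\dd s+J_t(V_\rho).
\]
Moreover, $[J(V_\rho)]=0$.
\end{proposition}

\begin{proof}
Let $\kappa^N_y=\kappa^N(y-\cdot)$ and $K_Nf=\int f(y)\kappa^N_y\,\dd y$. The function
$\psi_y=K_N(\1_{[y,\infty)}-\Phi)$ belongs to $H^1(\R)$, and $\psi_y'=\kappa^N_y-K_N\rho$. We
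apply Corollary~\ref{cor:quadratic} with $f=\kappa^N_y$ and $\psi=\psi_y$, and we integrate
against $\rho(y)\,\dd y$. This integration commutes with $J_t$, which is a bounded linear map
from $\CV$ to $L^2(\P)$. Since $\int\rho(y)\kappa^N_y\,\dd y=K_N\rho$, the result is
\begin{equation}\label{eq:repN}
  \int_0^t\big[(u_s*\kappa^N)^2(\rho)-\|\kappa^N\|^2\big]\dd s
  -\int_0^t\big[u_s(K_N\rho)^2-\|K_N\rho\|^2\big]\dd s=J_t(V^N),
\end{equation}
where
\[
  V^N(v)(z)=\int\rho(y)\,v(\kappa^N_y)\,\psi_y(z)\,\dd y=v\big(k^N(\cdot,z)\big),\qquad
  k^N=(K_N\otimes K_N)k .
\]
The operators $K_N$ are convolutions with an approximate identity. Thus $K_N\rho\to\rho$ in
$L^2(\R)$ and $\|V^N-V_\rho\|_\CV=\|k^N-k\|_{L^2(\R^2)}\to0$. By~\eqref{eq:isometry} we can pass
to the limit in~\eqref{eq:repN}, which proves the formula.

By~\eqref{eq:repN} the process $J(V^N)$ is absolutely continuous, so $[J(V^N)]=0$. On the other
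hand, \eqref{eq:isometry} gives, for all $\delta>0$,
\[
  \E\Big[\frac1\delta\int_0^T\big|J(V_\rho-V^N)_{s,s+\delta}\big|^2\dd s\Big]\le2T\|V_\rho-V^N\|_\CV^2 .
\]
Letting first $\delta\to0$ and then $N\to\infty$, we obtain $[J(V_\rho)]=0$.
\end{proof}

Every function in $C_c^\infty(\R)$ is a linear combination of two densities, so
Proposition~\ref{prop:drift} follows.

\section{Proof of the main results}\label{sec:proof}

\subsection{From Burgers to the stochastic heat equation}\label{sec:map}

Let $u$ be a strong stationary solution, and fix $T>0$. We first construct a height function for
$u$. In view of~\eqref{eq:KPZweak}, its average against $\sigma$ should be
\begin{equation}\label{eq:H}
  H_t:=-\int_0^tu_s(\sigma')\,\dd s+\lambda B_t(\sigma)+\sqrt2\,W_t(\sigma).
\end{equation}
The process $H$ is continuous and adapted, and we claim that $H_T-H_{T-t}$ is
$\hat\CF_t$-measurable. The first two terms of~\eqref{eq:H} contribute time integrals over
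$[T-t,T]$ of functions of $u_s$, or limits of such integrals. For the third term,
Lemma~\ref{lem:linear} gives
\[
  W_T(\sigma)-W_{T-t}(\sigma)=\sqrt2\int_{T-t}^Tu_s(\sigma')\,\dd s-\hat W_t(\sigma).
\]
This proves the claim. Consequently
\[
  Y_t:=\exp\big(\lambda H_t-\lambda^4t/12\big)
\]
is two-sided, with $\xi=Y_T$.

For a density $\rho$ let $\Theta_\rho=\int\rho(x)\Theta_x\,\dd x$. This function lies in
$C_c^\infty(\R)$ and satisfies $\Theta_\rho'=\sigma-\rho$. Testing~\eqref{eq:forward} with
$\Theta_\rho$ and adding~\eqref{eq:H}, we find
\begin{equation}\label{eq:height}
  H_t+u_t(\Theta_\rho)=\eta(\Theta_\rho)-\int_0^tu_s(\rho')\,\dd s+\lambda B_t(\rho)+\sqrt2\,W_t(\rho).
\end{equation}
The next identity is the heart of the proof.

\begin{proposition}\label{prop:exact}
Let $\rho$ be a density, let $\Phi$ and $V_\rho$ be as in~\eqref{eq:Vrho}, and set
\[
  F_\rho(v)=e^{\lambda v(\Theta_\rho)},\qquad n_\rho=\tfrac12\Phi(1-\Phi),\qquad
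  U_\rho=V_\rho+\lambda n_\rho .
\]
Then $\zeta^\rho_t=Y_tF_\rho(u_t)$ satisfies
\[
  \zeta^\rho_t=\zeta^\rho_0+\int_0^t\zeta^\rho_s\big[\lambda^2u_s(\rho)^2-\lambda u_s(\rho')\big]\dd s
  +\sqrt2\,\lambda\int_0^t\zeta^\rho_s\,\dd W_s(\rho)+\lambda^2J_t(Y,F_\rho U_\rho).
\]
\end{proposition}

\begin{proof}
We have $\zeta^\rho=e^{\lambda X}$ with $X_t=H_t+u_t(\Theta_\rho)-\lambda^3t/12$.
By~\eqref{eq:height} and Proposition~\ref{prop:rep},
\[
  X_t=X_0+\int_0^t\Big[\lambda u_s(\rho)^2-u_s(\rho')-\lambda\|\rho\|^2-\frac{\lambda^3}{12}\Big]\dd s
  +\lambda J_t(V_\rho)+\sqrt2\,W_t(\rho).
\]
So $X-\sqrt2\,W(\rho)$ has zero quadratic variation and $[X]_t=2\|\rho\|^2t$. In the It\^o formula
(R3) the second order term cancels the term with $\|\rho\|^2$, and we get
\begin{align}\label{eq:ito}
  \zeta^\rho_t&=\zeta^\rho_0+\int_0^t\zeta^\rho_s\big[\lambda^2u_s(\rho)^2-\lambda u_s(\rho')\big]\dd s
  +\sqrt2\,\lambda\int_0^t\zeta^\rho_s\,\dd W_s(\rho)\nonumber\\
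  &\quad+\lambda^2\Big(\int_0^t\zeta^\rho\,\dd^-J(V_\rho)-\frac{\lambda^2}{12}\int_0^t\zeta^\rho_s\,\dd s\Big).
\end{align}
To evaluate the last line we need two integrals. Since $\Phi'=\rho$,
\[
  \int k(y,z)\rho(z)\,\dd z=\rho(y)\Big(1-\Phi(y)-\frac12\Big)=n_\rho'(y),\qquad
  \langle\rho,n_\rho\rangle=\frac12\int_0^1\theta(1-\theta)\,\dd\theta=\frac1{12}.
\]
The first identity says that $\langle\rho,V_\rho(v)\rangle=v(n_\rho')$. Note also that
$n_\rho\in C_c^\infty(\R)$, so that $J(n_\rho)=\int_0^\cdot u_s(n_\rho')\,\dd s$ by
Lemma~\ref{lem:linear}. We now apply the product rule twice to the two-sided process $\zeta^\rho$,
with $f=\rho$:
\begin{align*}
  \int_0^t\zeta^\rho\,\dd^-J(V_\rho)&=J_t(\zeta^\rho,V_\rho)+\lambda\int_0^t\zeta^\rho_s\,u_s(n_\rho')\,\dd s,\\
  \int_0^t\zeta^\rho_s\,u_s(n_\rho')\,\dd s=\int_0^t\zeta^\rho\,\dd^-J(n_\rho)
  &=J_t(\zeta^\rho,n_\rho)+\frac\lambda{12}\int_0^t\zeta^\rho_s\,\dd s .
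\end{align*}
Hence the bracket in the last line of~\eqref{eq:ito} equals $J_t(\zeta^\rho,U_\rho)$.
By~\eqref{eq:assoc} this is $J_t(Y,F_\rho U_\rho)$.
\end{proof}

Now fix a density $\rho$ supported in $[-1,1]$. For $\eps\in(0,1]$ and $x\in\R$ let
$\rho^\eps_x=\eps^{-1}\rho((\cdot-x)/\eps)$, and write $F^\eps_x$, $U^\eps_x$ and $\zeta^\eps_t(x)$
for the objects that Proposition~\ref{prop:exact} associates to $\rho^\eps_x$. Because
$\partial_x\Theta_{\rho^\eps_x}=\rho^\eps_x$ and $\partial_x\rho^\eps_x=-(\rho^\eps_x)'$, the
integrand of the $\dd s$-integral in that proposition is exactly $\Delta\zeta^\eps_s(x)$.
Integrating against $\varphi\in C_c^\infty(\R)$ gives
\begin{equation}\label{eq:mollified}
  \zeta^\eps_t(\varphi)=\zeta^\eps_0(\varphi)+\int_0^t\zeta^\eps_s(\varphi'')\,\dd s
  +\sqrt2\,\lambda\int_0^tY_s\langle G^\eps(u_s),\dd W_s\rangle+\lambda^2J_t(Y,R^\eps),
\end{equation}
where
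\[
  G^\eps=\int\varphi(x)F^\eps_x\rho^\eps_x\,\dd x,\qquad R^\eps=\int\varphi(x)F^\eps_xU^\eps_x\,\dd x .
\]
To justify the exchange of integrals, approximate the $x$-integral by Riemann sums. The maps
$x\mapsto F^\eps_x\rho^\eps_x$ and $x\mapsto F^\eps_xU^\eps_x$ are continuous with values in
$\CV$, so the stochastic terms converge by~\eqref{eq:continuity}. The other terms converge
pathwise.

The candidate limit of $\zeta^\eps$ is
\[
  \zeta_t(x):=Y_tF_x(u_t),\qquad F_x(v):=e^{\lambda v(\Theta_x)} .
\]
We need two lemmas, which are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:convergence}
As $\eps\to0$, we have $F^\eps_x\to F_x$ in $L^2(\mu)$, locally uniformly in $x$. Moreover,
$G^\eps$ converges in $\CV$ to the field $z\mapsto\varphi(z)F_z$, and
$\|R^\eps\|_\CV\lesssim\eps^{1/2}$.
\end{lemma}

\begin{lemma}\label{lem:identification}
Suppose that for all $\varphi\in C_c^\infty(\R)$ and $t\le T$, almost surely,
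\begin{equation}\label{eq:weak}
  \zeta_t(\varphi)=\zeta_0(\varphi)+\int_0^t\zeta_s(\varphi'')\,\dd s
  +\sqrt2\,\lambda\int_0^t\langle\zeta_s\varphi,\dd W_s\rangle .
\end{equation}
Then $\zeta_t=Z^{(\sigma)}_t$ almost surely, for every $t\le T$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:burgers}]
Let $\lambda\ne0$. The process $Y$ is almost surely bounded on $[0,T]$, and each $u_s$ has law
$\mu$. By Lemma~\ref{lem:convergence} and~\eqref{eq:continuity}, every term
of~\eqref{eq:mollified} converges in probability, and the limit is~\eqref{eq:weak}. As $T$ is
arbitrary, Lemma~\ref{lem:identification} gives $\zeta_t=Z^{(\sigma)}_t$ almost surely for every
$t\ge0$. We take logarithms and integrate against an arbitrary density $\rho$:
\begin{equation}\label{eq:CH}
  H_t+u_t(\Theta_\rho)=\lambda^{-1}\big\langle\log Z^{(\sigma)}_t,\rho\big\rangle+\frac{\lambda^3}{12}\,t .
\end{equation}
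Both sides are continuous in $t$ and in $\rho$. So, outside a single null set, \eqref{eq:CH} holds
for all $t$ and $\rho$. Replacing $\rho$ by its translates and differentiating gives
$u=\lambda^{-1}\partial_x\log Z^{(\sigma)}$.

If $\lambda=0$, then $\CA=0$. With the heat semigroup $P_t=e^{t\Delta}$, Duhamel's formula gives
$u_t(\varphi)=\eta(P_t\varphi)-\sqrt2\int_0^t\langle P_{t-s}\varphi',\dd W_s\rangle$.

In both cases $u$ is a fixed measurable function of $(\eta,W)$, which proves pathwise uniqueness.
Since $\eta$ and $W$ are independent, their joint law is the same for every energy solution, and
so is the law of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kpz}]
Let $h$ be a strong almost-stationary solution and $u=\partial_xh$.
Comparing~\eqref{eq:KPZweak} with~\eqref{eq:H} shows that $h_t(\sigma)=\chi(\sigma)+H_t$. Since
$\Theta_\rho'=\sigma-\rho$, it follows that
\[
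  h_t(\rho)=\chi(\sigma)+H_t+u_t(\Theta_\rho)
\]
for every density $\rho$. By Theorem~\ref{thm:burgers} the right hand side is a fixed measurable
function of $(\chi,W)$, and this gives both uniqueness statements. For $\lambda\neq0$ the formula
for $h$ follows from~\eqref{eq:CH} and $Z=e^{\lambda\chi(\sigma)}Z^{(\sigma)}$.
\end{proof}

\subsection{Proof of the two lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:convergence}]
The difference $\Theta_{\rho^\eps_x}-\Theta_x$ is bounded by $1$ and supported in
$[x-\eps,x+\eps]$, and $\|\Theta_x\|^2\lesssim1+|x|$. The formula for Gaussian exponential moments
therefore gives, uniformly in $\eps$,
\begin{equation}\label{eq:moments}
  \|F^\eps_x\|_{L^4(\mu)}+\|F_x\|_{L^4(\mu)}\le Ce^{C|x|}.
\end{equation}
From $|e^a-e^b|\le|a-b|(e^a+e^b)$ and H\"older's inequality we get
$\|F^\eps_x-F_x\|_{L^2(\mu)}\lesssim\eps^{1/2}e^{C|x|}$. In particular
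$\varphi F^\eps\to\varphi F$ in $L^2(\R;L^2(\mu))$. The field $G^\eps$ is the convolution of
$\varphi F^\eps$ with the approximate identity $\rho^\eps_0$, so it has the same limit.

It remains to bound $R^\eps$. The random variable $U^\eps_x(z)$ vanishes for $|z-x|>\eps$. For
$|z-x|\le\eps$ it is Gaussian, with mean of modulus at most $|\lambda|/8$ and with variance at
most $\|\rho^\eps_x\|^2=\eps^{-1}\|\rho\|^2$. Hence
\[
  \|R^\eps(z)\|_{L^2(\mu)}\le\int_{z-\eps}^{z+\eps}|\varphi(x)|\,\|F^\eps_x\|_{L^4(\mu)}
  \|U^\eps_x(z)\|_{L^4(\mu)}\,\dd x\lesssim\eps\cdot\eps^{-1/2}.
\]
Since $R^\eps(z)=0$ when $z$ has distance more than $1$ from the support of $\varphi$, this proves
$\|R^\eps\|_\CV\lesssim\eps^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:identification}]
This is the usual uniqueness argument for~\eqref{eq:SHE}, with a stopping time to control $Y$. Let
$m>1$ and $\tau=\inf\{t:Y_t\ge m\}$. By~\eqref{eq:moments} and~\eqref{eq:class} there is $a>0$
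such that
\begin{equation}\label{eq:stopped}
  \E\big[\1_{s\le\tau}\big(\zeta_s(x)^2+Z^{(\sigma)}_s(x)^2\big)\big]\lesssim e^{a|x|},\qquad s\le T .
\end{equation}
Fix $t\le T$. On the event $\{t\le\tau\}$ we may replace $\zeta_s$ by $\1_{s\le\tau}\zeta_s$ for
all $s\le t$, so that~\eqref{eq:stopped} controls every term of~\eqref{eq:weak} in $L^2(\P)$. By a
cutoff, \eqref{eq:weak} then extends to smooth test functions that have Gaussian decay together
with their derivatives.

Let $\varphi\in C_c^\infty(\R)$ and $\varphi_r=P_{t-r}\varphi$. We apply~\eqref{eq:weak} at time
$r$ to $\varphi_r''$ and integrate over $r\in[0,t]$, using the stochastic Fubini theorem and
$\int_s^t\varphi_r''\,\dd r=\varphi_s-\varphi$. Adding the result to~\eqref{eq:weak} at time $t$,
we obtain, on $\{t\le\tau\}$,
\[
  \zeta_t(\varphi)=\zeta_0(P_t\varphi)+\sqrt2\,\lambda\int_0^t\langle\zeta_sP_{t-s}\varphi,\dd W_s\rangle .
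\]
The mild solution $Z^{(\sigma)}$ satisfies the same identity, and $Z^{(\sigma)}_0=\zeta_0$. With
$e_s(y)=\E[\1_{s\le\tau}|\zeta_s(y)-Z^{(\sigma)}_s(y)|^2]$, It\^o's isometry gives
\[
  \E\big[\1_{t\le\tau}|\zeta_t(\varphi)-Z^{(\sigma)}_t(\varphi)|^2\big]
  \le2\lambda^2\int_0^t\!\!\int(P_{t-s}\varphi)(y)^2\,e_s(y)\,\dd y\,\dd s .
\]
We take $\varphi=\rho^\eps_x$. Then $(P_r\varphi)^2\le(4\pi r)^{-1/2}P_r\varphi$ and
$\int P_r\varphi(y)e^{a|y|}\dd y\lesssim e^{a|x|}$ for $r\le T$. Both $\zeta_t$ and
$Z^{(\sigma)}_t$ are continuous in space, so Fatou's lemma applies to the left hand side as
$\eps\to0$. We conclude that any bound of the form $e_s(y)\le b(s)e^{a|y|}$ on $[0,T]\times\R$
implies
\[
  e_t(x)\le C\Big(\int_0^t(t-s)^{-1/2}b(s)\,\dd s\Big)e^{a|x|}.
\]
By~\eqref{eq:stopped} we can start from a constant $b$. After $j$ iterations $b$ is replaced by
$b\,(C\sqrt{\pi t})^j/\Gamma(1+j/2)$, which tends to $0$. Hence $e=0$, and the claim follows by
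letting $m\to\infty$.
\end{proof}

\appendix
\section{The periodic case}\label{app:periodic}

We prove Theorem~\ref{thm:periodic}. The case $\lambda=0$ again follows from Duhamel's formula.
For $\lambda\ne0$ the one new point is that derivatives are not dense in $H^1(\T)$: the constant
mode of the noise does not appear in the Burgers equation. We therefore replace this mode by an
independent one.

Enlarge the probability space by a Brownian motion $\beta$ that is independent of everything else.
With $\bar\psi=\int_\T\psi$, set
\[
  W^\beta_t(\psi)=W_t(\psi-\bar\psi)+\bar\psi\,\beta_t,\qquad
  \hat W^\beta_t(\psi)=\hat W_t(\psi-\bar\psi)-\bar\psi\,(\beta_T-\beta_{T-t}).
\]
We add $\beta_t$ to the forward filtration and $\beta_T-\beta_{T-t}$ to the backward filtration.
Then $W^\beta$ and $\hat W^\beta$ are cylindrical Wiener processes in the enlarged filtrations,
and the forward and backward equations hold with them in place of $W$ and $\hat W$. If $J$ is
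defined with these noises, then $J(1)=0$. Since every smooth function on $\T$ is a constant plus a
derivative, Lemma~\ref{lem:linear} holds for all $\psi\in H^1(\T)$. The rest of
Section~\ref{sec:product} is unchanged.

We only use densities, including $\sigma$, whose support lies in a proper open arc. They span
$C^\infty(\T)$. For such a density $\rho$ we identify the arc with an interval and define $\Phi$
on it. The functions $n_\rho$ and $\1_{[y,\infty)}-\Phi$, for $y$ in the support of $\rho$, vanish
near the ends of the arc, and we extend them by $0$. The identities that we used for them remain
true, and $\|V^N-V_\rho\|_\CV\le\|k^N-k\|_{L^2(\T^2)}$. So the proof of
Proposition~\ref{prop:rep} applies.

Let $\Theta_x$ be the function of mean zero with derivative $\sigma-\delta_x$. Then
$\Theta_\rho'=\sigma-\rho$ as before, and $\partial_x\Theta_{\rho^\eps_x}=\rho^\eps_x-1$, where
the constant is harmless because $u_t(1)=0$. Moreover, $\|\Theta_x\|$ is bounded and
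$\|\Theta_{\rho^\eps_x}-\Theta_x\|^2\le2\eps$. For small $\eps$ the arguments of
Section~\ref{sec:proof} now apply, with the periodic heat semigroup and without exponential
weights. They give $u=\lambda^{-1}\partial_x\log Z^\beta$, where $Z^\beta$ solves~\eqref{eq:SHE}
with the noise $W^\beta$ and with
$Z^\beta_0(x)=e^{\lambda\eta(\Theta_x)}=e^{\lambda I\eta(x)-\lambda I\eta(\sigma)}$.

Finally we restore the constant mode. The process
$\mathcal E_t=\exp(\sqrt2\,\lambda(W_t(1)-\beta_t))$ satisfies
\[
  \dd\mathcal E_t=\sqrt2\,\lambda\mathcal E_t\,(\dd W_t(1)-\dd\beta_t)+2\lambda^2\mathcal E_t\,\dd t,
  \qquad
  \dd[\mathcal E,Z^\beta(\varphi)]_t=-2\lambda^2\mathcal E_tZ^\beta_t(\varphi)\,\dd t .
\]
By It\^o's product formula, $e^{\lambda I\eta(\sigma)}\mathcal E Z^\beta$ is a weak solution
to~\eqref{eq:SHE} with the noise $W$ and the initial condition $e^{\lambda I\eta}$. After stopping
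when $\mathcal E$ or $e^{\lambda I\eta(\sigma)}$ becomes large it has bounded second moments, so
it equals $Z$ by the argument of Lemma~\ref{lem:identification}. Thus $Z/Z^\beta$ is constant in
space and $u=\lambda^{-1}\partial_x\log Z$. This is a function of $(\eta,W)$ alone, which proves
the theorem.

\end{document}
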